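\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\title{Imaginary quadratic fields of class number at most 50000}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29; Secondary 11R11, 11M20, 11M26}
\keywords{class number problem, imaginary quadratic fields, explicit formula, Littlewood's bound}

\begin{document}

\begin{abstract}
We prove that every imaginary quadratic field $K$ with class number at most $50{,}000$ has $|d_K|<2^{40}$, so that
the class group tables of Mosunov and Jacobson contain all such fields. Kimura recently settled the class numbers
up to $2000$, and the bound of Lamzouri, Li and Soundararajan would reach $30{,}175$ with the full tables. We also
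prove that Littlewood's inequality $h_K>\pi\sqrt{|d_K|}/(12e^\gamma\log\log|d_K|)$ holds, with no error term, for
every imaginary quadratic field except $\Q(\sqrt{-3})$ and $\Q(\sqrt{-163})$. Both results use the generalized
Riemann hypothesis for Dirichlet $L$-functions, of which a proof, not yet refereed, appeared in November 2026.
We apply the explicit formula with a test function modelled on Oesterl\'e's bound for curves over finite fields,
and then improve the outcome by using that the number of zeros near the central point is an integer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gauss's class number problem asks for the imaginary quadratic fields with class number at most a given $N$.
Candidates can be read from tables, and the difficulty is to show that no further field lies beyond them. After the
work of Heegner, Baker and Stark for $N=1$ and the effective bound of Goldfeld, Gross--Zagier and Oesterl\'e, Watkins
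\cite{Watkins} solved the problem for $N=100$. In October 2026 Kimura \cite{Kimura} reached $N=2000$. He combined an
explicit form of OpenAI's exclusion of Landau--Siegel zeros with a sieve up to $1.65\cdot10^{15}$ and with an initial
part of the tables of Mosunov and Jacobson \cite{MJ}, which cover $|d_K|<2^{40}$. Jaswal extended this to $N=3000$
(see \cite[\S6]{Kimura}).

A month later Alp\"oge \cite{Alpoge} released a proof in Lean of the generalized Riemann hypothesis (GRH) for
Dirichlet $L$-functions. Liu has given a written proof.

\begin{theoremA}[{\cite{Alpoge}, \cite[Thm.~1.1]{Liu}}]
For every Dirichlet character $\chi$, including the character modulo $1$, all zeros of $L(s,\chi)$ in
$0<\re s<1$ have real part $1/2$.
\end{theoremA}

The bounds to compare with are therefore those proved under GRH. Let $-d$ be a fundamental discriminant. Littlewood
\cite{Littlewood} showed that $h(-d)\ge(1+o(1))\pi\sqrt d/(12e^\gamma\log\log d)$. Lamzouri, Li and Soundararajan
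\cite[Cor.~1.3]{LLS} proved that, for $d\ge10^{10}$,
\begin{equation}\label{eq:LLS}
h(-d)\ge\frac{\pi\sqrt d}{12e^\gamma}
\Bigl(\log\log d-\log2+\frac12+\frac1{\log\log d}+\frac{14\log\log d}{\log d}\Bigr)^{-1}.
\end{equation}
The more recent bound of Garcia, Greni\'e, Lee and Molteni \cite{GGLM} covers all $d$, but is weaker than
\eqref{eq:LLS} for $d\ge10^{10}$. At $d=2^{40}$ the right side of \eqref{eq:LLS} is about $30{,}175.3$. Thus
Theorem~A, \eqref{eq:LLS} and the tables of \cite{MJ} solve the problem for $N=30{,}175$, and we know of nothing in
the literature that gives more. For odd class numbers, where genus theory restricts $d$ to primes and to $4$ and $8$,
Holmin, Jones, Kurlberg, McLeman and Petersen \cite{HJKMP} have counted the fields with $h<10^6$ under GRH.

Shanks \cite{Shanks} tested Littlewood's bound numerically with the term $o(1)$ deleted, and such tests have since
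been carried to $2^{40}$ \cite{MJ}. The inequality without $o(1)$ follows from \eqref{eq:LLS} only when $\log d$
exceeds roughly $1800$. We first close the gap between these ranges.

\begin{theorem}\label{thm:littlewood}
Every imaginary quadratic field $K$ other than $\Q(\sqrt{-3})$ and $\Q(\sqrt{-163})$ satisfies
\begin{equation}\label{eq:littlewood}
h_K>\frac{\pi}{12e^\gamma}\,\frac{\sqrt{|d_K|}}{\log\log|d_K|},
\end{equation}
and these two fields do not.
\end{theorem}

In particular, the largest constant $c$ such that $h_K\ge c\sqrt{|d_K|}/\log\log|d_K|$ for all $K\ne\Q(\sqrt{-3})$
is $\log\log163/\sqrt{163}$. At $|d_K|=2^{40}$, \eqref{eq:littlewood} gives $h_K>46{,}391$. A further argument
leads to our main result.

\begin{theorem}\label{thm:main}
Every imaginary quadratic field with class number at most $50{,}000$ has $|d_K|<2^{40}$. The fields with class number
at most $50{,}000$ are therefore exactly the entries with $h\le50{,}000$ in the tables of \cite{MJ}.
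\end{theorem}

Both theorems use Theorem~A, for $\zeta(s)$ and for the quadratic character of $K$. As far as we know its proofs have
not been refereed, and we have not checked them. A reader may prefer to regard our theorems as conditional on GRH; to
our knowledge they are new in that form as well. Below $2^{40}$ we rely on the published computation \cite{MJ}. Above
$2^{40}$ no sieve or search is needed, and the numerical steps are evaluations of elementary functions. We have not
extracted the list from the tables, so, unlike \cite{Kimura}, we do not state its length.

We apply the explicit formula to $\zeta_K(s)/\zeta(2s)$ with a test function for which zeros and primes both
contribute with a known sign, as in the discriminant bounds of Stark, Odlyzko and Serre \cite{Odlyzko}. This amounts to
majorizing a Poisson kernel by a function of exponential type, a device used for $\zeta(s)$ in \cite{CCM}. Our
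majorant is a continuous analogue of Oesterl\'e's choice for curves over finite fields \cite{Serre}. It proves
\eqref{eq:littlewood} for $|d_K|\ge2^{40}$ and would give $N=47{,}000$. To go further we note that, for $d$ near
$2^{40}$, equality would require about $3.34$ pairs of zeros at the central point. Since the number of pairs is an
integer, the discarded terms cannot all be small. This rounding step has the form of Gomory's cut in mixed integer
programming \cite{Gomory}.

Section~\ref{sec:ineq} proves the basic inequality, and Section~\ref{sec:littlewood} deduces \eqref{eq:littlewood}
beyond the tables. Section~\ref{sec:low} contains the rounding argument. Section~\ref{sec:results} completes the
proofs and compares the bounds.

\subsection*{Notation}
The letter $p$ denotes a prime and $\gamma$ is Euler's constant. An imaginary quadratic field $K$ has discriminant
$d_K=-d$, class number $h_K=h(-d)=h$, quadratic character $\chi$ and Dedekind zeta function
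$\zeta_K(s)=\zeta(s)L(s,\chi)$. In Sections~\ref{sec:ineq}--\ref{sec:low} we assume $d>4$, so that
$L(1,\chi)=\pi h/\sqrt d$. Put
\[
\xi(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad
\xi_K(s)=s(s-1)\Bigl(\frac{\sqrt d}{2\pi}\Bigr)^s\Gamma(s)\zeta_K(s).
\]
Both are entire of order $1$ and invariant under $s\mapsto1-s$. By Theorem~A the zeros of $\xi_K$ can be listed in
pairs $\frac12\pm it_j$ ($j\ge1$, $t_j\ge0$), with multiplicity; a zero of order $2n$ at $\frac12$ counts as $n$
pairs. The zeros of $\xi$ are written $\frac12\pm i\tau$, where $\tau>14$.

\section{An explicit inequality}\label{sec:ineq}

\subsection{Analytic inputs}
Let $Z(s)=\zeta_K(s)/\zeta(2s)$. For $\re z>1/2$,
\[
C(z):=-\frac{Z'}{Z}\Bigl(\frac12+z\Bigr)=\sum_n\frac{c(n)}{n^{1/2+z}},\qquad
c(p^k)=\bigl(\chi(p)^k-(-1)^k\bigr)\log p,
\]
and $c(n)=0$ unless $n$ is a prime power. The function $Z(1+\delta)\,\delta/(\delta+\frac12)$ tends to $1$ as
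$\delta\to\infty$, and to $2L(1,\chi)/\zeta(2)$ as $\delta\to0$. Integrating its logarithmic derivative gives
\begin{equation}\label{eq:h}
\log\frac{12h}{\pi\sqrt d}=\int_0^\infty\Bigl(C\bigl(\tfrac12+\delta\bigr)-\frac1\delta+\frac1{\delta+\frac12}\Bigr)d\delta .
\end{equation}
So we need a lower bound for $C$ on the real axis.

\begin{lemma}\label{lem:primes}
If $\rho\colon[0,\infty)\to[0,\infty)$ is nonincreasing and has compact support, then
$\sum_nc(n)n^{-1/2}\rho(\log n)\ge0$.
\end{lemma}

\begin{proof}
If $\chi(p)=\pm1$, then $c(p^k)\ge0$ for all $k$. If $\chi(p)=0$, the powers of $p$ contribute
$\log p\sum_{k\ge1}(-1)^{k-1}p^{-k/2}\rho(k\log p)$. This alternating sum is nonnegative because its terms do not
increase in absolute value.
\end{proof}

The gamma factors of $\xi_K(s)$ and $\xi(2s)$ are equal, so
\[
Z(s)=\frac{2(2s-1)}{s-1}\Bigl(\frac2{\sqrt d}\Bigr)^s\frac{\xi_K(s)}{\xi(2s)}.
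\]
Taking logarithmic derivatives, we obtain
\begin{equation}\label{eq:ef}
A(z)+C(z)=\frac12\log\frac d4+\frac1{z-\frac12}-\frac1z+B(z),
\end{equation}
where, by Hadamard's factorization,
\begin{align*}
A(z)&=\frac{\xi_K'}{\xi_K}\Bigl(\frac12+z\Bigr)=\sum_{j\ge1}\frac{2z}{z^2+t_j^2},\\
B(z)&=2\frac{\xi'}{\xi}(1+2z)=\sum_\tau\frac{2(z+\frac14)}{(z+\frac14)^2+\tau^2/4}.
\end{align*}
We have $B(0)=2+\gamma-\log4\pi<0.0462$ \cite[Ch.~12]{Davenport}.

\begin{lemma}\label{lem:B}
There is a function $Y\ge0$ such that, for real $t$,
\[
0\le\re B(it)\le0.0462+t^2Y(t),\qquad\text{and}\qquad
\frac1{2\pi}\int_\R\frac{Y(t)}{t^2+\frac14}\,dt\le\frac1{150}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\mu_\tau=\tau^2/4+1/16$. Then $\mu>49$ and $\sum_\tau1/(2\mu)=B(0)$. The contribution of $\tau$ to
$\re B(it)$ is
\[
B_\tau(t)=\frac{t^2+\mu}{2\bigl((t^2-\mu)^2+t^2/4\bigr)}\ge0 .
\]
Clearing the denominator gives $\mu^2B_\tau\le(t^2+\mu)/2+2\mu t^2B_\tau$. Hence the first claim holds with
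$Y=\sum_\tau\bigl(1/(2\mu^2)+2B_\tau/\mu\bigr)$. The measure $dt/(2\pi(t^2+\frac14))$ is the Poisson measure of the
right half-plane at $z=\frac12$. It has mass $1$, and the integral of $B_\tau$ against it is
$\frac32/(\frac9{16}+\frac{\tau^2}4)\le3/(2\mu)$. The integral of $Y$ is therefore at most
$\frac72\sum_\tau\mu^{-2}\le B(0)/7<1/150$.
\end{proof}

\subsection{The test function}
For a parameter $y\ge24.4$ put
\[
\lambda=y+2+\frac1y,\qquad\kappa=\frac{y-1}{2(y+1)},\qquad b=\frac{y+1}{y-1}\log y,\qquad X=e^b .
\]
Then $\kappa>0.46$, $b>3.46$, $e^{2\kappa b}=y$, and
\begin{equation}\label{eq:par}
\kappa^2=\frac14-\frac1\lambda,\qquad\kappa\coth\kappa b=\frac12 .
\end{equation}
For $|x|\le b$ let
\[
f(x)=\frac{\sinh\kappa x}{\sinh\kappa b},\qquad g(x)=\frac{\cosh\kappa b-\cosh\kappa x}{\kappa\sinh\kappa b},
\]
and let $f=g=0$ elsewhere. Thus $g$ is even, nonnegative and nonincreasing in $|x|$, and $g'=-f$. Define
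\[
r=g*g,\qquad G(z)=\int_\R g(x)e^{zx}dx,\qquad P(z)=\int_\R f(x)e^{zx}dx=zG(z),
\]
and $w(a)=2a/P(a)^2$ for $a\ge1/2$. Direct integration, using \eqref{eq:par}, gives
\begin{equation}\label{eq:P}
P(z)=\frac{2z\cosh bz-\sinh bz}{z^2-\kappa^2},\qquad G(0)=\frac{b-2}{\kappa^2}.
\end{equation}

\begin{lemma}\label{lem:test}
\leavevmode
\begin{enumerate}
\item[(a)] The function $r$ is nonnegative and nonincreasing on $[0,\infty)$.
\item[(b)] For real $t$ we have $t^2|P(it)|^2\le4$ and $|P(it)|^2\le6/(t^2+\frac14)$.
\item[(c)] $\int_{1/2}^\infty w(a)\,da\le1.87/(bX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $u\ge0$, $r'(u)=-\int_0^bf(x)\bigl(g(u-x)-g(u+x)\bigr)dx\le0$.

(b) By \eqref{eq:P}, $|P(it)|^2\le4(t^2+\frac14)/(t^2+\kappa^2)^2$. The first bound follows from $2\kappa^2\ge\frac14$.
The second follows from $(t^2+\frac14)/(t^2+\kappa^2)\le1/(4\kappa^2)$ and $1/(4\kappa^4)<6$.

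(c) On $[0,b]$ the function $f$ is nonnegative and convex, with $f(b)=1$ and $f'(b)=\frac12$. So
$f(x)\ge1-(b-x)/2$ on $[b-2,b]$. The right side is a probability density on this interval, with mean
$\beta=b-\frac23>2.79$. Jensen's inequality gives $P(a)=2\int_0^bf(x)\sinh(ax)\,dx\ge2\sinh a\beta$. Therefore
\[
\int_{1/2}^\infty w(a)\,da\le\frac1{(1-e^{-\beta})^2}\int_{1/2}^\infty2ae^{-2a\beta}da
=\frac{e^{2/3}(1+1/\beta)}{2(1-e^{-\beta})^2}\cdot\frac b\beta\cdot\frac1{bX}.
\]
The coefficient of $1/(bX)$ decreases in $\beta$ and is less than $1.87$ at $\beta=2.79$.
\end{proof}

From now on $a=\frac12+\delta$. Put $D(\delta)=1+\delta+\delta Xe^{2b\delta}$ and
\begin{equation}\label{eq:R}
R(\delta)=\frac{\lambda e^{-ab}}{P(a)}=\frac{1+\lambda\delta(1+\delta)}{D(\delta)},\qquad
\Phi(y)=\int_0^\infty\Bigl(\frac{1-R(\delta)}\delta-\frac1{\delta+\frac12}\Bigr)d\delta .
\end{equation}
The two expressions for $R$ agree by \eqref{eq:par} and \eqref{eq:P}.

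\subsection{The inequality}
For $t\ge0$ let
\[
\varphi(t)=\frac{G(it)^2}{G(0)^2},\qquad\alpha(t)=G(0)^2\int_{1/2}^\infty w(a)\frac{t^2}{t^2+a^2}\,da,
\]
and let $\alpha(\infty)=\lim_{t\to\infty}\alpha(t)$. As $g$ is even and nonnegative, $0\le\varphi\le1$. We attach a
weight to each pair of zeros, and one more weight to the primes:
\[
x_j=\varphi(t_j)\quad(j\ge1),\qquad x_0=\frac1{G(0)^2}\sum_n\frac{c(n)}{\sqrt n}\,r(\log n),\qquad t_0=\infty .
\]
By Lemmas~\ref{lem:primes} and~\ref{lem:test}(a), $x_0\ge0$.

\begin{proposition}\label{prop:master}
Let $y\ge24.4$ and $\log d\le\lambda+1.29$. Then
\begin{equation}\label{eq:master}
\log\frac{12h}{\pi\sqrt d}\ge-\Phi(y)-\frac1{20bX}+\sum_{j\ge0}x_j\alpha(t_j).
\end{equation}
Moreover, with $\theta=(\lambda-2b)/(4b-8)$,
\begin{equation}\label{eq:count}
\theta-\frac{g(0)}{2G(0)}\Bigl(\lambda-\log\frac d4\Bigr)\le\sum_{j\ge0}x_j\le\theta+\frac1{25\,G(0)^2}.
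\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{eq:ef} as $A+C=F_0+E$, where
\[
F_0(z)=\frac\lambda2+\frac1{z-\frac12}-\frac1z,\qquad E(z)=B(z)-\frac12\Bigl(\lambda-\log\frac d4\Bigr).
\]
By hypothesis, $\frac12(\lambda-\log\frac d4)\ge\frac12(\log4-1.29)>0.0462$. So Lemma~\ref{lem:B} gives
\begin{equation}\label{eq:E}
-\frac12\Bigl(\lambda-\log\frac d4\Bigr)\le\re E(it)\le t^2Y(t).
\end{equation}
Fix $a>\frac12$ and $\sigma>a$. We use the two kernels $G(z)^2$ and
\[
k_a(z)=w(a)\frac{P(z)^2}{z^2-a^2}=w(a)G(z)^2\Bigl(1+\frac{a^2}{z^2-a^2}\Bigr).
\]
Both are even and $O(|z|^{-4})$ at infinity in vertical strips. The first is entire, and $k_a$ has residues $\pm1$ at
its poles $\pm a$. For real $t$,
\[
k_a(it)=w(a)G(it)^2\frac{t^2}{t^2+a^2}\ge0 .
\]
For either kernel $k$ put $\langle k,\Psi\rangle=\frac1{2\pi i}\int_{\re z=\sigma}k(z)\Psi(z)\,dz$. Suppose that
$k\Psi$ is odd and meromorphic, has finitely many poles, all in $|\re z|<\sigma$, and is $O(|z|^{-2})$ at infinity in
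this strip. Comparing the lines $\re z=\pm\sigma$, we see that $\langle k,\Psi\rangle$ is then half the sum of the
residues. We evaluate the four terms of $A+C=F_0+E$ in turn.

\emph{The zeros.} On $\re z=\sigma$ we have $\sum_j|2z/(z^2+t_j^2)|=O(|z|^2)$, so $A$ may be integrated term by term.
Each term is odd, and the rule just stated gives
\begin{equation}\label{eq:zeros}
\langle k_a,A\rangle=A(a)+\sum_{j\ge1}k_a(it_j),\qquad\langle G^2,A\rangle=G(0)^2\sum_{j\ge1}x_j .
\end{equation}

\emph{The primes.} We have $G(z)^2=\int_\R r(u)e^{zu}du$, and
$a^2/(z^2-a^2)=a\int_0^\infty\sinh(av)e^{-zv}dv$ for $\re z>a$. By Laplace inversion,
$\langle G^2,e^{-uz}\rangle=r(u)$ and $\langle k_a,e^{-uz}\rangle=w(a)(r(u)+r_a(u))$, where
$r_a(u)=a\int_0^\infty\sinh(av)\,r(u+v)\,dv$. By Lemma~\ref{lem:test}(a), $r_a$ satisfies the hypotheses of
Lemma~\ref{lem:primes} on $[0,\infty)$. Hence
\begin{equation}\label{eq:primes}
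\langle k_a,C\rangle\ge w(a)G(0)^2x_0,\qquad\langle G^2,C\rangle=G(0)^2x_0 .
\end{equation}

\emph{The main term.} Consider the even entire function
\begin{align*}
M(z)&=F_0(z)\bigl(z-\tfrac12\bigr)e^{bz}-F_0(-z)\bigl(z+\tfrac12\bigr)e^{-bz}\\
&=\frac\lambda2(2z\sinh bz-\cosh bz)+\frac{\sinh bz}z .
\end{align*}
By \eqref{eq:par}, $F_0(z)+F_0(-z)=\lambda(z^2-\kappa^2)/(z^2-\frac14)$. By \eqref{eq:P},
$(z^2-\kappa^2)P(z)=(z-\frac12)e^{bz}+(z+\frac12)e^{-bz}$. It follows that
\[
(z^2-\kappa^2)P(z)F_0(z)-M(z)=\frac{\lambda(z^2-\kappa^2)e^{-bz}}{z-\frac12},
\]
and in particular $M(\pm\kappa)=0$. Thus $F(z)=M(z)/((z^2-\kappa^2)P(z))$ is odd, the product $PF$ is entire and
$O(1/|z|)$ in vertical strips, and
\begin{equation}\label{eq:F}
F_0(z)-F(z)=\frac{\lambda e^{-bz}}{(z-\frac12)P(z)},\qquad F_0(a)-F(a)=\frac{R(\delta)}\delta .
\end{equation}
In the half-plane $\re z\ge\sigma$ we have $P(z)e^{-bz}=O(1/|z|)$. So for both kernels $k(F_0-F)$ is holomorphic and
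$O(|z|^{-4})$ there, and $\langle k,F_0-F\rangle=0$. The odd function $k_aF$ has poles only at $\pm a$. The odd
function $G^2F=G\cdot PF/z$ has a pole only at $0$, with residue $G(0)(\lambda/2-b)/\kappa^2=2\theta G(0)^2$. Therefore
\begin{equation}\label{eq:mainterm}
\langle k_a,F_0\rangle=F(a),\qquad\langle G^2,F_0\rangle=\theta G(0)^2 .
\end{equation}

\emph{The remainder.} The function $E$ is holomorphic and $O(1+|z|^2)$ in $0\le\re z\le\sigma$. Moving the contour to
the imaginary axis gives
\begin{align*}
\langle k_a,E\rangle&=E(a)+\frac1{2\pi}\int_\R k_a(it)\re E(it)\,dt,\\
\langle G^2,E\rangle&=\frac1{2\pi}\int_\R G(it)^2\re E(it)\,dt .
\end{align*}
By Lemma~\ref{lem:test}(b), $t^2k_a(it)\le4w(a)/(t^2+\frac14)$ and $t^2G(it)^2\le6/(t^2+\frac14)$. Also
$\frac1{2\pi}\int_\R G(it)^2dt=\int_\R g^2\le g(0)G(0)$. So \eqref{eq:E} and Lemma~\ref{lem:B} yield
\begin{equation}\label{eq:rem}
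\begin{gathered}
\langle k_a,E\rangle\le E(a)+\frac{4w(a)}{150},\\
-\frac{g(0)G(0)}2\Bigl(\lambda-\log\frac d4\Bigr)\le\langle G^2,E\rangle\le\frac1{25}.
\end{gathered}
\end{equation}

The statements about $G^2$ in \eqref{eq:zeros}, \eqref{eq:primes}, \eqref{eq:mainterm} and \eqref{eq:rem} prove
\eqref{eq:count}. Those about $k_a$ give
\[
A(a)+\sum_{j\ge1}k_a(it_j)+w(a)G(0)^2x_0\le F(a)+E(a)+\frac{4w(a)}{150}.
\]
Since $C=F_0+E-A$, we conclude from \eqref{eq:F} that
\[
C(a)\ge\frac{R(\delta)}\delta-\frac{4w(a)}{150}
+w(a)G(0)^2\Bigl(x_0+\sum_{j\ge1}\frac{x_jt_j^2}{t_j^2+a^2}\Bigr).
\]
Insert this in \eqref{eq:h} and apply Lemma~\ref{lem:test}(c). As $4\cdot1.87/150<1/20$, we obtain \eqref{eq:master}.
\end{proof}

\section{From the explicit inequality to Littlewood's bound}\label{sec:littlewood}

In this section we discard the nonnegative sum in \eqref{eq:master} and estimate $\Phi(y)$ uniformly in $y$.

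\begin{lemma}\label{lem:R}
Let $y\ge24.4$, $m=y+3.2$ and $V=2\log m$. Then $X\ge m$, and $R(\delta)\ge e^{-V\delta}$ for $0\le\delta\le1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:X}
m\le X\le\lambda+V-1 .
\end{equation}
Put $\varepsilon=2\log y/(y-1)$ and $\eta=y(e^\varepsilon-1-\varepsilon)$. Then
$X=ye^\varepsilon=y+2\log y+\varepsilon+\eta$, which exceeds $m$. The function $y\log(1+3.2/y)$ increases and exceeds
$3$ at $y=24.4$. Hence
\[
\lambda+V-1=y+2\log y+1+\frac1y+2\log\Bigl(1+\frac{3.2}y\Bigr)\ge y+2\log y+1+\frac7y,
\]
and it suffices to prove $\varepsilon+\eta\le1+7/y$. With $u=\log y$, the functions $\varepsilon=2u/(e^u-1)$ and
$\sqrt y\,\varepsilon=u/\sinh(u/2)$ decrease, while $y\varepsilon=2u/(1-e^{-u})$ increases. So
$\eta=y\varepsilon^2\sum_{n\ge2}\varepsilon^{n-2}/n!$ decreases. We distinguish three ranges.
\begin{enumerate}
\item[(i)] For $24.4\le y\le29$, use $\eta<0.999$ at $y=24.4$ and $y\varepsilon<6.98$ at $y=29$.
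\item[(ii)] For $29\le y\le40$, use $\varepsilon+\eta<1.152<1+7/40$ at $y=29$.
\item[(iii)] For $y\ge40$, use $\varepsilon+\eta<0.953$ at $y=40$.
\end{enumerate}
This proves \eqref{eq:X}.

Since $\lambda=m-1.2+1/y$, \eqref{eq:X} gives $0\le X-m\le V-2.15$. We have $m=e^{V/2}\ge27.6$, and in this range
$(V-2.15)e^{-V/2}$ and $(V-2.15)^2e^{-V/2}$ decrease in $V$. With $q=X/m$, their values at $m=27.6$ show that
\begin{equation}\label{eq:q}
1\le q\le1.163,\qquad(X-m)^2/m\le0.73 .
\end{equation}
By \eqref{eq:R}, the inequality $R(\delta)\ge e^{-V\delta}$ follows from
\begin{equation}\label{eq:goal}
Xq^{2\delta}\le\lambda(1+\delta)+\psi(\delta),\qquad\text{where}\quad
\psi(\delta)=\int_0^Ve^{-\delta v}dv-e^{-V\delta}.
\end{equation}
Here $\psi\ge0$ and $\psi''(\delta)\ge e^{-V\delta}(V^3/3-V^2)>0$. The left side of \eqref{eq:goal} is convex in
$\delta$, so a linear upper bound for it on an interval need only be checked at the endpoints.

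On $[0,\frac12]$ we bound the right side of \eqref{eq:goal} from below by its tangent at $0$, namely
\[
T(\delta)=\lambda+V-1+\delta(\lambda+V-V^2/2).
\]
By \eqref{eq:X}, $X\le T(0)$. By \eqref{eq:q},
\[
Xq=X+(X-m)+(X-m)^2/m\le T(0)+V-1.42 .
\]
As $\lambda\ge e^{V/2}-1.2$, this is at most $T(\frac12)$ provided that $V^2/2+V-1.64\le e^{V/2}$. At $e^{V/2}=27.6$ the
left side is less than $27.02$, and from there on the right side has the larger derivative.

On $[\frac12,1]$ we use $\psi\ge0$ and $\lambda\ge0.95m$. By \eqref{eq:q}, $Xq=mq^2\le1.36m\le\frac32\lambda$ and
$Xq^2=mq^3\le1.58m\le2\lambda$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:large}
Inequality \eqref{eq:littlewood} holds whenever $d\ge2^{40}$.
\end{proposition}

\begin{proof}
Let $\ell=\log d$ and $y=\ell-3.29$. Then $y>24.4$ and $\ell\le\lambda+1.29$, and in Lemma~\ref{lem:R} we have
$m=\ell-0.09$. The standard integral for Euler's constant gives
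\[
\int_0^\infty\Bigl(\frac{1-e^{-V\delta}}\delta-\frac1{\delta+\frac12}\Bigr)d\delta=\gamma+\log\frac V2=\gamma+\log\log m .
\]
By Lemma~\ref{lem:R} and $R>0$,
\[
\Phi(y)-\gamma-\log\log m=\int_0^\infty\frac{e^{-V\delta}-R(\delta)}\delta\,d\delta
\le\int_1^\infty e^{-V\delta}d\delta=\frac1{2m^2\log m}.
\]
Also $bX\ge m\log m$ and $m\ge27.6$. Hence
\[
\Phi(y)+\frac1{20bX}\le\gamma+\log\log m+\frac{0.07}{m\log m}
<\gamma+\log\log m+\frac{0.09}{\ell\log\ell}\le\gamma+\log\log\ell .
\]
Now \eqref{eq:master} gives $12h/(\pi\sqrt d)>e^{-\gamma}/\log\ell$.
\end{proof}

\section{Discriminants near \texorpdfstring{$2^{40}$}{2\^{}40}: the low zeros}\label{sec:low}

The right side of \eqref{eq:littlewood} increases for $d\ge2^{40}$ and exceeds $51{,}000$ at $\log d=27.93$. So
Theorem~\ref{thm:main} needs a further argument only in the range
\begin{equation}\label{eq:range}
40\log2\le\log d\le27.93 .
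\end{equation}
In this section we assume \eqref{eq:range} and take $y=24.6$. Table~\ref{tab:const} lists the resulting constants.
Since $\lambda+1.29>27.93$, Proposition~\ref{prop:master} applies.

\begin{table}[ht]
\caption{The constants for $y=24.6$, rounded.}\label{tab:const}
\begin{tabular}{lr@{\qquad}lr}
$\lambda$ & $26.640650$ & $G(0)$ & $6.938446$\\
$\kappa$ & $0.4609375$ & $g(0)$ & $1.44145$\\
$b$ & $3.474166$ & $\theta$ & $3.33957$\\
$X$ & $32.27089$ & $V=2\log27.8$ & $6.650072$
\end{tabular}
\end{table}

\subsection{The main term}

\begin{lemma}\label{lem:Phi}
We have $\Phi(24.6)+1/(20bX)<1.7623$.
\end{lemma}

\begin{proof}
From \eqref{eq:R} one finds
\[
\frac{1-R(\delta)}\delta=\frac{D'(\delta)}{D(\delta)}-2b-(\lambda-2b)\frac{1+\delta}{D(\delta)} .
\]
The function $\log D(\delta)-2b\delta-\log(\delta+\frac12)$ equals $\log2$ at $0$ and tends to $b$ at infinity. Hence
\[
\Phi(y)=b-\log2-(\lambda-2b)J,\qquad J=\int_0^\infty\frac{1+\delta}{D(\delta)}\,d\delta .
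\]
We bound $J$ from below by the inequality $1/D\ge2v-v^2D$, valid for all real $v$, with
\[
v=0.17e^{-9\delta}+0.46e^{-20\delta}+0.37e^{-56\delta}.
\]
Since $\int_0^\infty(1+\delta)e^{-n\delta}d\delta=n^{-1}+n^{-2}$, we get $2\int_0^\infty(1+\delta)v\,d\delta>0.103725$.
For $n>2b$, the integral $\Omega(n)=\int_0^\infty(1+\delta)D(\delta)e^{-n\delta}d\delta$ equals
\[
\frac1n+\frac2{n^2}+\frac2{n^3}+\frac X{(n-2b)^2}+\frac{2X}{(n-2b)^3}.
\]
The coefficients of $e^{-n\delta}$ in $v^2$, and the values $\Omega(n)$ rounded up, are as follows.
\begin{center}\small
\begin{tabular}{lcccccc}
$n$ & $18$ & $29$ & $40$ & $65$ & $76$ & $112$\\\hline
coefficient & $0.0289$ & $0.1564$ & $0.2116$ & $0.1258$ & $0.3404$ & $0.1369$\\
$\Omega(n)$ & $0.374100$ & $0.109326$ & $0.057610$ & $0.025772$ & $0.020473$ & $0.012070$
\end{tabular}
\end{center}
Thus $\int_0^\infty(1+\delta)v^2D\,d\delta<0.051964$, and $J>0.05176$. It follows that
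\[
\Phi(24.6)<2.78102-19.6923\cdot0.05176<1.7618 .
\]
Finally, $1/(20bX)<0.0005$.
\end{proof}

Without the sum in \eqref{eq:master}, Lemma~\ref{lem:Phi} gives $h>47{,}100$. The term $x_j\alpha(t_j)$ of that sum is
small if $x_j$ is close to $0$, and also if $t_j$ is close to $0$, in which case $x_j$ is close to $1$. But
\eqref{eq:count} keeps $\sum x_j$ away from the integers. We now make this quantitative.

\subsection{The rounding step}
Let $t_*=0.64$ and $\alpha_*=\alpha(t_*)$.

\begin{lemma}\label{lem:cost}
We have $\alpha_*>0.202$ and
\begin{align}
\alpha(t)&\ge\alpha_* &&(t_*\le t\le\infty),\label{eq:far}\\
\varphi(t)\alpha(t)&\ge\tfrac8{17}\alpha_*\bigl(1-\varphi(t)\bigr) &&(0\le t\le t_*).\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
Let $0\le\delta\le1$. By \eqref{eq:R} and Lemma~\ref{lem:R},
\[
\frac1{P(a)^2}=\frac{Xe^{2b\delta}R(\delta)^2}{\lambda^2}\ge\frac X{\lambda^2}e^{-(2V-2b)\delta}
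\ge0.04546\,e^{-6.352\delta}.
\]
Also
\[
\frac{2a}{t_*^2+a^2}=\frac{1+2\delta}{0.6596+\delta+\delta^2}\ge\frac1{0.66(1+0.35\delta)}\ge\frac{e^{-0.35\delta}}{0.66}.
\]
Since $G(0)^2>48.14$, we obtain
\[
\alpha_*\ge48.14\cdot0.4096\cdot\frac{0.04546}{0.66}\cdot\frac{1-e^{-6.702}}{6.702}>0.202 .
\]
By its definition, $\alpha(t)$ is nondecreasing and $\alpha(t)/t^2$ is nonincreasing. This proves \eqref{eq:far}, and
it shows that $\alpha(t)\ge\alpha_*t^2/t_*^2$ for $0\le t\le t_*$.

A theorem of P\'olya \cite{Polya} states that the entire function $\int_0^bf(x)\sin(tx)\,dx$ has only real zeros if $f$
is positive and nondecreasing on $(0,b)$. For our $f$ this function is $tG(it)/2$, and it is positive for
$0<t\le\pi/b$. By Hadamard's factorization, $\varphi(t)=\prod_n(1-t^2/u_n^2)^2$ with real $u_n>\pi/b>t_*$. So on
$[0,t_*]$ the function $1/\varphi(t)$ is a power series in $t^2$ with nonnegative coefficients and constant term $1$.
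In particular $(1/\varphi(t)-1)/t^2$ is nondecreasing there. By \eqref{eq:P},
\[
G(it_*)=\frac{\sin bt_*-2t_*\cos bt_*}{t_*(t_*^2+\kappa^2)}>3.947,
\]
whence $\varphi(t_*)>0.32$ and $1/\varphi(t_*)-1<17/8$. Therefore
$1-\varphi(t)\le\frac{17}8\varphi(t)\,t^2/t_*^2$ for $0\le t\le t_*$, and \eqref{eq:near} follows.
\end{proof}

\begin{proposition}\label{prop:near}
If $d$ satisfies \eqref{eq:range}, then $h(-d)>50{,}000$.
\end{proposition}

\begin{proof}
We have $g(0)/G(0)<0.208$ and $0<\frac12(\lambda-\log\frac d4)\le\frac\lambda2-19\log2<0.1506$. So \eqref{eq:count} gives
\[
3.308<\sum_{j\ge0}x_j<3.341 .
\]
Let $S=\sum_{j\ge0}x_j\alpha(t_j)$; all its terms are nonnegative. Let $I$ be the finite set of $j\ge1$ with $t_j<t_*$.

Suppose that $|I|\le3$. Since $x_j\le1$ for $j\in I$, we have $\sum_{j\notin I}x_j>0.308$, where $j=0$ is included in
the sum. By \eqref{eq:far}, $S>0.308\,\alpha_*$.

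Suppose that $|I|\ge4$. Then $\sum_{j\in I}(1-x_j)>4-3.341=0.659$. By \eqref{eq:near},
$S>\frac8{17}\cdot0.659\,\alpha_*>0.308\,\alpha_*$.

In both cases $S>0.308\cdot0.202>0.062$. By \eqref{eq:master} and Lemma~\ref{lem:Phi},
\[
h(-d)>\frac{\pi}{12}\,2^{20}e^{-1.7623+0.062}>50{,}100 .\qedhere
\]
\end{proof}

\section{Results and comparisons}\label{sec:results}

Mosunov and Jacobson \cite{MJ} computed, without any unproved hypothesis, the class group of every imaginary quadratic
field with $d<2^{40}$. In their subsection ``Bounds on $L(1,\chi_\Delta)$'' they report that
\begin{equation}\label{eq:MJ}
c_1L(1,\chi)\log\log d>1\qquad(d<2^{40},\ d\ne3,4,163),
\end{equation}
where $c_1=12e^\gamma/\pi^2$ for odd $d$ and $c_1=8e^\gamma/\pi^2$ for even $d$. The least value of the left side is
about $1.00944$, at $d=232$.

\begin{proof}[Proof of Theorem~\ref{thm:littlewood}]
Proposition~\ref{prop:large} covers $d\ge2^{40}$. For $d<2^{40}$ and $d\ne3,4,163$, we use \eqref{eq:MJ},
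$c_1\le12e^\gamma/\pi^2$ and $L(1,\chi)=\pi h/\sqrt d$. For $d=3$, $4$ and $163$ we have $h=1$, while the right side of
\eqref{eq:littlewood} is about $2.71$, $0.90$ and $1.15$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge2^{40}$. If $\log d\le27.93$, then $h(-d)>50{,}000$ by Proposition~\ref{prop:near}. If $\log d>27.93$, then
$h(-d)>51{,}000$ by Proposition~\ref{prop:large}. So every field with $h\le50{,}000$ has $d<2^{40}$ and appears in the
tables.
\end{proof}

The class number of the order of conductor $n$ in $K$ is a multiple of $h_K$, is given by an explicit formula, and tends
to infinity with $n$. Theorem~\ref{thm:main} therefore also determines the imaginary quadratic orders with class number
at most $50{,}000$.

\subsection{Comparisons}
Table~\ref{tab:compare} shows the values of $N$ for which the various lower bounds prove that the tables of \cite{MJ}
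contain all fields with $h\le N$. All four lines use GRH. Kimura's result for $N=2000$ does not, and its analytic part
is formally verified, which ours is not.

\begin{table}[ht]
\caption{Values of $N$ such that $d\ge2^{40}$ implies $h(-d)>N$.}\label{tab:compare}
\begin{tabular}{lr}
lower bound & $N$\\\hline
Garcia, Greni\'e, Lee and Molteni \cite[\S1]{GGLM} & $18{,}805$\\
Lamzouri, Li and Soundararajan, \eqref{eq:LLS} & $30{,}175$\\
Theorem~\ref{thm:littlewood} & $46{,}391$\\
Theorem~\ref{thm:main} & $50{,}000$
\end{tabular}
\end{table}

\subsection{What remains open}
We do not claim that $50{,}000$ is the largest $N$ for which the tables are complete. Also, one expects that
$\liminf h(-d)\log\log d/\sqrt d=\pi/(6e^\gamma)$ (see \cite{GS}), which is twice the constant in
\eqref{eq:littlewood}. Our method does not remove this factor $2$.

\section*{Data availability}
No new data were produced. The tables of \cite{MJ} can be downloaded from the LMFDB \cite{LMFDB}. Each line records the
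class number and the class group of one field, and the list of Theorem~\ref{thm:main} consists of the lines with class
number at most $50{,}000$.

\end{document}
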